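\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\T{\mathbb T}
\def\D{\mathbb D}
\def\ti{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Lacunary convergence for the $SU(2)$ NLFS]{A short proof of lacunary convergence for $SU(2)$-valued nonlinear Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexis, Mnatsakanyan and Thiele proved that the square of the functional $(a_n^*+b_n)(a_n-b_n^*)$ of a partial $SU(2)$-valued nonlinear Fourier series converges almost everywhere along lacunary sequences, provided the limit satisfies $\|b\|_\infty<2^{-1/2}$ and $a^*$ is outer. We derive this, and their companion theorem for one-sided orthogonal polynomials, from a commutator identity, the Cauchy--Schwarz inequality and the convergence of Fej\'er means. The argument needs no square, applies to every square summable coefficient sequence, and bounds the lacunary maximal function of $b_n$ in $L^2$.
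\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $g^*(z):=\overline{g(1/\overline z)}$, so that $g^*=\overline g$ on the unit circle $\T$. Given a complex sequence $F=(F_j)_{j\ge1}$, set
\begin{equation}\label{defT}
\rho_j:=\frac1{\sqrt{1+|F_j|^2}}\,,\qquad
T_j(z):=\rho_j\begin{pmatrix}1&F_jz^j\\-\overline{F_j}z^{-j}&1\end{pmatrix},
\end{equation}
and form the products
\begin{equation}\label{defG}
G_n:=T_1T_2\cdots T_n=\begin{pmatrix}a_n&b_n\\-b_n^*&a_n^*\end{pmatrix},\qquad G_0:=I\,.
\end{equation}
On $\T$ these take values in $SU(2)$. For $F\in\ell^2$ they converge in $L^2(\T)$, see Lemma \ref{block}. The first row $(a,b)$ of the limit $G$ is the nonlinear Fourier series (NLFS) of $F$, introduced in \cite{tsai}. Here and below, $L^p$ norms and null sets refer to normalized arclength $\nu$. We abbreviate
\begin{equation}\label{defq}
q_n:=(a_n^*+b_n)(a_n-b_n^*)\,,\qquad q:=(a^*+b)(a-b^*)\,.
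\end{equation}
Positive integers $(n_k)$ form an $L$-lacunary sequence if $L>1$ and $n_{k+1}\ge Ln_k$ for all $k$.

The pointwise convergence result of Alexis, Mnatsakanyan and Thiele \cite[Theorems 4 and 5]{AMT} states that $q_{n_k}^2\to q^2$ almost everywhere when $F\in\ell^2$ comes from a suitable complex measure. We obtain it from the following theorem, in which no measure appears.

\begin{theorem}\label{main}
Let $F\in\ell^2$ and let $(n_k)$ be $L$-lacunary. Then, almost everywhere on $\T$,
\begin{equation}\label{maincon}
|a_{n_k}|\to|a|\,,\qquad a_{n_k}b_{n_k}\to ab\,,\qquad q_{n_k}\to q\,.
\end{equation}
Moreover, with a constant depending only on $L$,
\begin{equation}\label{maximal}
\big\|\sup_k|b_{n_k}|\big\|_2\le C_L\|F\|_{\ell^2}\,.
\end{equation}
\end{theorem}

The idea is to follow the orthogonal projection onto the first column of $G_n$, rather than $G_n$ itself. An increment of $G_n$ has a diagonal part containing low frequencies. In an increment of the projection, the diagonal part cancels exactly. What remains is a lacunary block of an ordinary $L^2$ Fourier series, plus an error that is quadratic in $F$ and hence summable in $L^1$.

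We next recall the setting of \cite{AMT}. A sequence $F$ determines monic polynomials $\Phi_n,\ti\Phi_n$ of degree $n$ through $\Phi_0=\ti\Phi_0=1$ and
\begin{equation}\label{szego}
\Phi_{n+1}=z\Phi_n+\overline{F_{n+1}}\,z^n\ti\Phi_n^*\,,\qquad
\ti\Phi_{n+1}=z\ti\Phi_n-\overline{F_{n+1}}\,z^n\Phi_n^*\,.
\end{equation}
Let $\mu$ be a complex measure with $\mu(\T)=1$, let $w$ be the density of its absolutely continuous part with respect to $\nu$, and put $\langle f,g\rangle_\mu:=\int fg^*\,d\mu$. We say that $\mu$ belongs to $\mathcal T_-$, with coefficients $F$, if for every $n$ the polynomials in \eqref{szego} are the only monic polynomials of degree $n$ that are left and right orthogonal, respectively:
\begin{equation}\label{orth}
\langle\Phi_n,z^j\rangle_\mu=0\,,\qquad\langle z^j,\ti\Phi_n\rangle_\mu=0\,,\qquad 0\le j<n\,.
\end{equation}
The normalized polynomials are
\begin{equation}\label{defphi}
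\phi_n:=\rho_1\cdots\rho_n\Phi_n\,,\qquad\ti\phi_n:=\rho_1\cdots\rho_n\ti\Phi_n\,.
\end{equation}
Lemma \ref{poly} confirms that $\langle\phi_n,\ti\phi_n\rangle_\mu=1$, which is the normalization used in \cite{AMT}.

\begin{theorem}\label{measure}
Let $\mu\in\mathcal T_-$ have coefficients $F\in\ell^2$. Then
\begin{equation}\label{mean}
\lim_{n\to\infty}\big\|\phi_n^*\ti\phi_n-1/\overline w\big\|_1=0\,,
\end{equation}
and $\phi_{n_k}^*\ti\phi_{n_k}\to1/\overline w$ almost everywhere for every lacunary sequence $(n_k)$.
\end{theorem}

This contains \cite[Theorem 4]{AMT}, where \eqref{mean} is a hypothesis and the conclusion is convergence of the squares. The next statement is \cite[Theorem 5]{AMT}, again with the square removed. We make explicit the normalization $a^*(0)>0$ of the outer function, which every NLFS satisfies.

\begin{theorem}\label{outer}
\begin{enumerate}
\item\label{part1} Let $b\in H^\infty(\D)$ satisfy $b(0)=0$ and $\|b\|_\infty<2^{-1/2}$. Let $a^*$ be the outer function with $a^*(0)>0$ and $|a|^2+|b|^2=1$ almost everywhere on $\T$. Then $(a,b)$ is the NLFS of some $F\in\ell^2$, and $F$ is the coefficient sequence of a measure $\mu\in\mathcal T_-$ satisfying \eqref{mean}. For every lacunary sequence $(n_k)$, we have $q_{n_k}\to q$ almost everywhere.
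\item\label{part2} There is an $F\in\ell^2$ with $a^*$ outer and $\|b\|_\infty=2^{-1/2}$ that is not the coefficient sequence of any measure in $\mathcal T_-$.
\end{enumerate}
\end{theorem}

The proof in \cite{AMT}, which is modeled on \cite{Pol}, starts from a Christoffel--Darboux formula and a universality theorem for the reproducing kernel. It approximates $\phi_n$ on arcs of length about $1/n$ by binomials $Az^n+B$, studies the possible sizes of these local parameters, compares waves of different frequencies, and concludes with a covering argument. None of these steps is needed here, and we do not reprove the kernel and local results \cite[Theorems 1--3]{AMT}. All pointwise convergence in this note is established in Sections \ref{sec:block} and \ref{sec:main}. The last two sections supply the statements about measures.

Several ingredients are known. Lemma \ref{block} is a standard fact about the NLFS, see \cite{tsai,QSP,survey}; the constant term computed there also underlies the Plancherel inequality \cite[Lemma 4]{AMT}. Lemma \ref{kolmogorov} is Kolmogorov's argument \cite{Kol} for lacunary partial sums. Conjugating a fixed diagonal matrix by the transfer matrix is familiar from the gauge transformation of Zakharov and Takhtadzhyan \cite{ZT}, and freezing factors at a lower frequency is the principle of Bony's paralinearization \cite{Bony}. Lemma \ref{strip} is the layer stripping of \cite{tsai}. The algebra in Lemma \ref{poly}, the weight and orthogonality computation in Section \ref{sec:outer}, and the example for Part \eqref{part2} come from \cite{AMT}. We include proofs of all four lemmas. The new step is the decomposition \eqref{split} of the increment \eqref{commutator}.

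Closest to \eqref{maximal} is a weak $L^2$ lacunary bound of Mnatsakanyan \cite{Mna} in the continuous $SU(1,1)$ model, proved with local parameters for potentials of small $L^1$ norm. Rup\v ci\'c \cite{Rup} and Denisov \cite{DenSparse} treat the different situation in which $F$ itself has lacunary support. Theorem \ref{main} asserts nothing about the full sequence of truncations or about the argument of $a_{n_k}$. For counterexamples to the strong form of the nonlinear Carleson conjecture in the $SU(1,1)$ model, see \cite{DenStrong,DenPoint}.

\section{Products over a block of coefficients}\label{sec:block}

Let $|X|$ denote the Hilbert--Schmidt norm of a $2\times2$ matrix. It is submultiplicative, and it is unchanged by taking adjoints or multiplying by unitary matrices. For a matrix valued function, $\|X\|_p$ is the $L^p$ norm of $|X|$. The spectrum of a function on $\T$ is the set of integers at which its Fourier coefficient is nonzero.

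\begin{lemma}\label{block}
For $0\le l\le m$, write
\begin{equation}\label{defU}
U:=G_l^{-1}G_m=T_{l+1}\cdots T_m=\begin{pmatrix}\alpha&\beta\\-\beta^*&\alpha^*\end{pmatrix}.
\end{equation}
Then $\beta$ has spectrum in $(l,m]$, while $\alpha^*$ has spectrum in $[0,m-l]$ and constant term $\rho_{l+1}\cdots\rho_m$. Furthermore,
\begin{equation}\label{L2}
\|G_m-G_l\|_2^2\le2\sum_{l<j\le m}|F_j|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
For $m=l$ we have $\alpha=1$ and $\beta=0$. Passing from $m$ to $m+1$ replaces $\alpha^*$ and $\beta$ by
\begin{equation}\label{step}
\rho_{m+1}\big(\alpha^*-F_{m+1}z^{m+1}\beta^*\big)\,,\qquad
\rho_{m+1}\big(\beta+F_{m+1}z^{m+1}\alpha\big)\,.
\end{equation}
By induction, $z^{m+1}\beta^*$ has spectrum in $[1,m-l]$ and $z^{m+1}\alpha$ has spectrum in $(l,m+1]$. This gives the claims on $\alpha^*$ and $\beta$. On $\T$ we have $|G_m-G_l|^2=|U-I|^2=4-4\Re\alpha$, and the mean of this function is
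\[
4(1-\rho_{l+1}\cdots\rho_m)\le4\sum_{l<j\le m}(1-\rho_j)\le2\sum_{l<j\le m}|F_j|^2\,.\qedhere
\]
\end{proof}

In particular, if $F\in\ell^2$, then $G_n$ converges in $L^2$ to an $SU(2)$-valued function $G$, with $a^*,b\in H^2(\D)$ and $a^*(0)=\prod_j\rho_j>0$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $S_Nf$ be the symmetric partial sums of the Fourier series of $f\in L^2$, and let $\sigma_Nf:=N^{-1}\sum_{0\le j<N}S_jf$. We use the classical facts that $\sigma_Nf\to f$ almost everywhere and $\|\sup_N|\sigma_Nf|\|_2\le C\|f\|_2$, see \cite[Chapters III and IV]{Zyg}. The second is needed only for \eqref{maximal}.

\begin{lemma}\label{kolmogorov}
For $k\ge1$, let $f_k$ be a matrix valued function with spectrum in $\{\xi:4^k/2<|\xi|\le5\cdot4^k\}$, and assume $\sum_k\|f_k\|_2^2<\infty$. Then $\sum_kf_k$ converges almost everywhere, and
\[
\Big\|\sup_K\Big|\sum_{k\le K}f_k\Big|\Big\|_2^2\le C\sum_k\|f_k\|_2^2\,.
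\]
\end{lemma}

\begin{proof}
We may treat even and odd $k$ separately, so let all indices have the same parity. The spectra are then disjoint, and $f:=\sum_kf_k$ converges in $L^2$ with $\|f\|_2^2=\sum_k\|f_k\|_2^2$. For $5\cdot4^K\le N<8\cdot4^K$ we have $S_Nf=\sum_{k\le K}f_k$. Averaging over these $N$ gives
\[
\sum_{k\le K}f_k=\tfrac83\,\sigma_{8\cdot4^K}f-\tfrac53\,\sigma_{5\cdot4^K}f\,,
\]
and both assertions follow from those for Fej\'er means.
\end{proof}

Now let $F\in\ell^2$, let $\Pi:=\operatorname{diag}(1,0)$, and define on $\T$
\begin{equation}\label{defM}
M_n:=G_n\Pi G_n^{-1}=\begin{pmatrix}|a_n|^2&-a_nb_n\\-a_n^*b_n^*&|b_n|^2\end{pmatrix},\qquad M:=G\Pi G^{-1}\,.
\end{equation}
Then $M_n\to M$ in $L^2$. Since $q_n=|a_n|^2-|b_n|^2+a_nb_n-a_n^*b_n^*$ is a fixed linear combination of the entries of $M_n$, we have $q_n\to q$ in $L^2$, and \eqref{maincon} will follow once we know that $M_{n_k}$ converges almost everywhere.

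For $l\le m$ and $U$ as in \eqref{defU}, we have the identity
\begin{equation}\label{commutator}
M_m-M_l=G_lB_{l,m}G_m^{-1}\,,\qquad
B_{l,m}:=U\Pi-\Pi U=-\begin{pmatrix}0&\beta\\\beta^*&0\end{pmatrix}.
\end{equation}
The entry $\alpha$ has dropped out of the commutator. Hence $B_{l,m}$ has spectrum in $\{l<|\xi|\le m\}$ by Lemma \ref{block}, and pointwise
\begin{equation}\label{Bbound}
|M_m-M_l|=|B_{l,m}|\le|U-I|=|G_m-G_l|\,.
\end{equation}

We first consider the powers of $4$. Put
\[
\epsilon_k^2:=2\sum_{4^k<j\le4^{k+1}}|F_j|^2\,,\qquad k\ge0\,.
\]
Fix $k\ge1$ and write $(l,m,n):=(4^{k-1},4^k,4^{k+1})$ and $B:=B_{m,n}$. In $M_n-M_m=G_mBG_n^{-1}$ we replace both outer factors by their values at $l$:
\begin{equation}\label{split}
M_n-M_m=\underbrace{G_lBG_l^{-1}}_{f_k}
+\underbrace{(G_m-G_l)BG_n^{-1}+G_lB(G_n^{-1}-G_l^{-1})}_{r_k}\,.
\end{equation}
By \eqref{Bbound} and \eqref{L2}, we have $\|f_k\|_2=\|B\|_2\le\epsilon_k$. As $G_l$ and $G_l^{-1}$ have spectrum in $[-l,l]$, every frequency $\xi$ of $f_k$ satisfies
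\[
4^k/2=m-2l<|\xi|\le n+2l<5\cdot4^k\,.
\]
Thus $\sum_kf_k$ converges almost everywhere by Lemma \ref{kolmogorov}. For the remainder, the Cauchy--Schwarz inequality and \eqref{L2} give
\[
\|r_k\|_1\le\|B\|_2\big(\|G_m-G_l\|_2+\|G_n-G_l\|_2\big)\le\epsilon_k(2\epsilon_{k-1}+\epsilon_k)\,.
\]
Therefore $h:=\sum_{k\ge1}|r_k|$ satisfies $\|h\|_1\le6\|F\|_{\ell^2}^2$, and $\sum_kr_k$ converges absolutely almost everywhere. Summing \eqref{split} over $k$ shows that $M_{4^k}$ converges almost everywhere.

For an $L$-lacunary sequence $(n_k)$, define $j(k)$ by $4^{j(k)}\le n_k<4^{j(k)+1}$. Each integer occurs as $j(k)$ at most $1+\log4/\log L$ times. By \eqref{Bbound} and \eqref{L2}, the function
\[
d:=\Big(\sum_k\big|M_{n_k}-M_{4^{j(k)}}\big|^2\Big)^{1/2}
\]
satisfies $\|d\|_2^2\le\sum_k\epsilon_{j(k)}^2\le C_L\|F\|_{\ell^2}^2$. So $d$ is finite almost everywhere, and $M_{n_k}$ converges almost everywhere along with $M_{4^j}$. This proves \eqref{maincon}.

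The maximal estimate comes from the same bounds. The function
\[
g:=|M_1-M_0|+|M_4-M_1|+d+\sup_K\Big|\sum_{k\le K}f_k\Big|
\]
has $\|g\|_2\le C_L\|F\|_{\ell^2}$. By \eqref{commutator} with $l=0$, we have $|b_{n_k}|\le|M_{n_k}-M_0|\le g+h$. Since also $|b_{n_k}|\le1$, it follows that
\[
\sup_k|b_{n_k}|\le g+\min(1,h)\le g+h^{1/2}\,.
\]
Taking $L^2$ norms gives \eqref{maximal} and completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{measure}}

We first express the polynomials in terms of the partial NLFS.

\begin{lemma}\label{poly}
For any sequence $F$, the polynomials \eqref{defphi} satisfy
\begin{equation}\label{dictionary}
\phi_n=z^n(a_n+b_n^*)\,,\qquad\ti\phi_n=z^n(a_n-b_n^*)\,.
\end{equation}
In particular, $\phi_n^*\ti\phi_n=q_n$ and $|\phi_n|^2+|\ti\phi_n|^2=2$ on $\T$. If \eqref{orth} holds for all $n$ and $\mu(\T)=1$, then $\langle\phi_j,\ti\phi_k\rangle_\mu=\delta_{jk}$.
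\end{lemma}

\begin{proof}
From \eqref{step} with $l=0$ we get
\[
a_{n+1}\pm b_{n+1}^*=\rho_{n+1}\Big((a_n\pm b_n^*)\pm\overline{F_{n+1}}\,z^{-n-1}(a_n\mp b_n^*)^*\Big)\,.
\]
Multiplied by $z^{n+1}$, this is the recursion that \eqref{szego} imposes on $\phi_n$ and $\ti\phi_n$. So \eqref{dictionary} holds by induction, and the two identities on $\T$ follow.

For $j\ne k$, the pairing $\langle\phi_j,\ti\phi_k\rangle_\mu$ vanishes by \eqref{orth}. As $\phi_n-\ti\phi_n$ has degree less than $n$, \eqref{orth} also gives $\langle\phi_n,\phi_n\rangle_\mu=\langle\phi_n,\ti\phi_n\rangle_\mu=\langle\ti\phi_n,\ti\phi_n\rangle_\mu$. The first and last of these add up to $2\mu(\T)=2$.
\end{proof}

Let $\mu\in\mathcal T_-$ have coefficients $F\in\ell^2$. By Lemma \ref{poly} and Section \ref{sec:main}, the functions $\phi_n^*\ti\phi_n=q_n$ converge to $q$ in $L^2$, and almost everywhere along lacunary sequences. It remains to identify $q$ with $1/\overline w$. If \eqref{mean} is assumed, this is immediate, so \cite[Theorem 4]{AMT} is already proved.

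We now show $\overline q\,w=1$ without that assumption. The polynomials $\phi_n,\ti\phi_n$ are bounded by $\sqrt2$ on $\T$, and $F_n\to0$. Hence \eqref{szego} shows that $z\phi_n-\phi_{n+1}$ and $z\ti\phi_n-\ti\phi_{n+1}$ tend to zero uniformly on $\T$. For fixed $j\ge0$, Lemma \ref{poly} then yields, as $n\to\infty$,
\begin{align*}
\int z^j\,\overline{q_n}\,d\mu&=\langle z^j\phi_n,\ti\phi_n\rangle_\mu=\langle\phi_{n+j},\ti\phi_n\rangle_\mu+o(1)\to\delta_{j0}\,,\\
\int z^{-j}\,\overline{q_n}\,d\mu&=\langle\phi_n,z^j\ti\phi_n\rangle_\mu=\langle\phi_n,\ti\phi_{n+j}\rangle_\mu+o(1)\to\delta_{j0}\,.
\end{align*}
Since $|q_n|\le1$ on $\T$, a subsequence of $\overline{q_n}$ has a weak limit $v$ in $L^2(\nu+|\mu|)$. The measure $v\,d\mu$ has the same Fourier coefficients as $\nu$ and thus equals $\nu$. Also $v=\overline q$ almost everywhere with respect to $\nu$. Comparing absolutely continuous parts gives $\overline q\,w=1$ almost everywhere, which completes the proof of Theorem \ref{measure}.

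\section{Proof of Theorem \ref{outer}}\label{sec:outer}

The convergence in Part \eqref{part1} is a special case of Theorem \ref{main}, so we only have to construct $F$ and $\mu$. We use two standard properties of outer functions \cite[Chapter II]{Gar}. A lower bound for the modulus almost everywhere on $\T$ persists in $\D$. If an outer function is the product of an $H^2$ function and an inner function, then that inner function is constant.

Let $(a,b)$ be as in Part \eqref{part1}, and let $G$ denote the $SU(2)$-valued function with first row $(a,b)$.

\begin{lemma}\label{strip}
There is an $F\in\ell^2$ with NLFS $(a,b)$ such that, for all $n\ge0$, the entries of
\[
U_n:=G_n^{-1}G=\begin{pmatrix}\alpha_n&\beta_n\\-\beta_n^*&\alpha_n^*\end{pmatrix}
\]
satisfy
\begin{equation}\label{tail}
\alpha_n^*\in H^\infty\,,\qquad\beta_n\in z^{n+1}H^\infty\,,\qquad\alpha_n^*(0)=\frac{a^*(0)}{\rho_1\cdots\rho_n}\,.
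\end{equation}
\end{lemma}

\begin{proof}
For $n=0$, \eqref{tail} holds by assumption. If it holds for $n-1$, define
\[
F_n:=(z^{-n}\beta_{n-1})(0)/\alpha_{n-1}^*(0)\,.
\]
The second column of $U_n=T_n^{-1}U_{n-1}$ consists of
\[
\beta_n=\rho_n\big(\beta_{n-1}-F_nz^n\alpha_{n-1}^*\big)\,,\qquad
\alpha_n^*=\rho_n\big(\alpha_{n-1}^*+\overline{F_n}z^{-n}\beta_{n-1}\big)\,,
\]
and \eqref{tail} for $n$ follows. As $|\alpha_n^*|\le1$, we get $\rho_1\cdots\rho_n\ge a^*(0)>0$ for all $n$, so $F\in\ell^2$.

Let $G_\infty$ be the $L^2$ limit of $G_n$, with first row $(a_\infty,b_\infty)$. Then $U_n\to G_\infty^{-1}G$ in $L^2$. By \eqref{tail}, the limit of $\beta_n$ is zero. Hence the limit $u$ of $\alpha_n^*$ is inner, with $u(0)>0$, and $G=G_\infty\operatorname{diag}(\overline u,u)$. In particular $a^*=a_\infty^*u$. Since $a^*$ is outer, $u=1$ and $G=G_\infty$.
\end{proof}

On $\T$, and therefore in $\D$, we have $|a^*|\ge2^{-1/2}>\|b\|_\infty$. Thus $1/(a^*\pm b)\in H^\infty$, and we may define
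\[
w:=\frac1{(a^*-b)(a+b^*)}=\frac1{\overline q}\,,\qquad d\mu:=w\,d\nu\,.
\]
The first column of $G_n=GU_n^{-1}$ gives $a_n+b_n^*=(a+b^*)\alpha_n^*-(a^*-b)\beta_n^*$. With \eqref{dictionary}, this becomes
\begin{equation}\label{gap}
z^{-n}\phi_nw=\frac{\alpha_n^*}{a^*-b}-\Big(\frac{\beta_n}{a^*+b}\Big)^*\,.
\end{equation}
By \eqref{tail}, the two terms on the right have spectrum in $[0,\infty)$ and $(-\infty,-n-1]$, respectively. The Fourier coefficient of \eqref{gap} at $j-n$ is $\langle\phi_n,z^j\rangle_\mu$, so
\begin{equation}\label{triangular}
\langle\phi_n,z^j\rangle_\mu=0\quad(0\le j<n)\,,\qquad
\langle\phi_n,z^n\rangle_\mu=\frac{\alpha_n^*(0)}{a^*(0)}=\frac1{\rho_1\cdots\rho_n}\,.
\end{equation}
The case $n=0$ says $\mu(\T)=1$, and the first relation says that $\Phi_n$ is left orthogonal. Any other left orthogonal monic polynomial of degree $n$ differs from $\Phi_n$ by a sum $\sum_{j<n}c_j\phi_j$. Pairing this sum with $1,z,\dots,z^{n-1}$ in turn and using \eqref{triangular}, we find that all $c_j$ vanish.

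Changing the signs of $b$ and $F$ exchanges $\phi_n$ with $\ti\phi_n$ and $w$ with $\overline w$. So $\ti\Phi_n$ is the unique left orthogonal monic polynomial of degree $n$ for $\overline\mu$. By complex conjugation, it is the unique right orthogonal one for $\mu$. Hence $\mu\in\mathcal T_-$ with coefficients $F$. Finally, \eqref{mean} holds because $q_n\to q=1/\overline w$ in $L^2$. This proves Part \eqref{part1}.

For Part \eqref{part2}, take $F=(1,0,0,\dots)$. Then $a=2^{-1/2}$ and $b=2^{-1/2}z$, and for $n\ge1$
\[
\Phi_n=z^n+z^{n-1}\,,\qquad\ti\Phi_n=z^n-z^{n-1}\,.
\]
If $\mu(\T)=1$ and \eqref{orth} holds, the case $j=0$ forces $\int z^n\,d\mu=(-1)^n$ and $\int z^{-n}\,d\mu=1$ for all $n\ge0$. For either sign, the averages $N^{-1}\sum_{0\le n<N}z^{\pm n}$ converge boundedly on $\T$ to the indicator function of $\{1\}$. Integrating them gives both $\mu(\{1\})=0$ and $\mu(\{1\})=1$. So no such measure exists, and the proof of Theorem \ref{outer} is complete.

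\end{document}
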